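# SHARP NORMAL APPROXIMATIONS FOR FALSE DISCOVERY CONTROL UNDER DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We study the Benjamini–Hochberg procedure when the hypotheses have an arbitrary joint distribution and the $p$-values are conditionally independent. We prove finite-sample Berry–Esseen bounds of optimal order for the number of rejections and the false discovery proportion. For concave alternatives we give a necessary and sufficient condition for asymptotic normality. We also find the limit laws of the remainders in Wu's Bahadur expansions, and the joint limit law near the critical level, which corrects the one stated there.

**1. Introduction.** The procedure of Benjamini and Hochberg (BH) [2] controls the mean of the false discovery proportion. An experiment yields only one realization of this proportion, so its distribution matters as well. Let $X_1,\dots,X_n$ be $p$-values with order statistics $X_{(k)}$, and put $X_{(0)}=0$. At level $\alpha\in(0,1)$ the procedure rejects the hypotheses with the
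$$R=\max\{0\le k\le n: X_{(k)}\le \alpha k/n\}$$
smallest $p$-values. The false discovery proportion (FDP) is the number of true null hypotheses rejected, divided by $R\vee1$.

Let $H_i=1$ if the $i$th null hypothesis is false and $H_i=0$ if it is true. Put $H=(H_1,\dots,H_n)$ and $N=\sum_iH_i$. We assume that, given $H$, the $X_i$ are independent, and that $X_i$ is uniform on $(0,1)$ if $H_i=0$ and has distribution function $G_i$ if $H_i=1$. The $G_i$ may depend on $n$ and $H$, and the law of $H$ is unrestricted.

Wu [18] introduced this model with $G_i=G$. He assumed that $G$ has a bounded density and that $H$ is a stationary field for which $N$ obeys a central limit theorem (CLT) at rate $\sqrt n$. Above a critical level $\alpha_*$ he obtained CLTs for $R$ and FDP from expansions with remainder $O_{\mathbb P}(n^{-3/4})$, which he conjectured to be optimal up to a logarithmic factor. He also stated a cube root limit at $\alpha_*$. For independent hypotheses, Chi [6] found the limit law of $R$ below $\alpha_*$, its growth exponent at $\alpha_*$ and a law of the iterated logarithm above $\alpha_*$.

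Further CLTs are due to Genovese and Wasserman [11], Neuvial [16] and Izmirlian [12] under independence, and to Delattre and Roquain [7] and Kluger and Owen [14] for correlated test statistics. Exact formulas appear in [10, 17], and Ditzhaus and Janssen [8] characterize when FDP concentrates. We know of no error rate for these CLTs and of no necessary condition for normality. Recent work on the mean of FDP under correlated Gaussian noise [9, 15] addresses a different question. Our results do not cover dependence among the $p$-values that persists given $H$.

A remainder of order $n^{-3/4}$ suggests a normal approximation error of order $n^{-1/4}$. We show that the error is $O(n^{-1/2})$, as a special case of a bound that needs no common alternative, smoothness or positive proportion of false null hypotheses. The idea is to compare FDP with a binomial count taken at a threshold determined by the nonnull $p$-values alone. A related reformulation of BH is used by Barber and Samworth [1] to bound the mean. Our use of anticoncentration is in the spirit of Chen and Shao [5].

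Section 2 states the results, Section 3 gives examples and Section 4 contains the proofs.

**2. Main results.** Write $\mathbb P_H$, $\mathbb E_H$ and $\operatorname{Var}_H$ for conditioning on $H$. Let $\mathcal N$ be standard normal with distribution function $\Phi$, and put $d_H(\xi)=\sup_z|\mathbb P_H(\xi\le z)-\Phi(z)|$. Set $M=n/\alpha$, $Y_i=MX_i$ and
$$V(x)=\sum_{i=1}^n(1-H_i)\mathbf 1_{Y_i\le x},\qquad T(x)=\sum_{i=1}^nH_i\mathbf 1_{Y_i\le x},\qquad S=V+T.$$
Then
$$R=\max\{x\ge0:S(x)\ge x\},\qquad S(R)=R,\qquad \mathrm{FDP}=V(R)/(R\vee1).$$
Let $m(x)=\mathbb E_HS(x)$ and $h(x)=m(x)-x$. The deterministic counterpart of $R$ is $r=\max\{x\ge0:h(x)\ge0\}$, which satisfies $h(r)=0$ and $r\le n$. Finally, let
$$\mu=\alpha(1-N/n),\qquad s^2=\operatorname{Var}_HS(r),\qquad w^2=\operatorname{Var}_HV(r)=\mu r(1-r/M).$$
The following condition measures how steeply $m$ crosses the diagonal at $r$.

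CONDITION 1. There are $\kappa\in(0,1]$ and $0\le a<r<b$ such that $h(a)\ge\kappa r$, $h(b)\le-\kappa r$ and
$$h(y)-h(x)\le-\kappa(y-x)\qquad\text{for }a\le x\le b,\ y\ge x.$$

THEOREM 1. *There is an absolute constant $C$ such that, whenever Condition 1 holds and $N<n$,*
$$d_H\Big(\frac{R-m(R)}{s}\Big)\le\frac{C}{\kappa s},\tag{1}$$
$$d_H\Big(\frac{r(\mathrm{FDP}-\mu)}{w}\Big)\le\frac Cw\Big(1+\frac{\sqrt\mu}{\kappa}\Big).\tag{2}$$

Since $x-m(x)$ increases on $[a,b]$, (1) gives approximate quantiles of $R$ even if $m$ has a corner at $r$.

The term $1/w$ cannot be removed. Suppose that $\alpha\le1/2$ and that all nonnull $p$-values equal $0$. Then $\kappa=1-\mu\ge1/2$, $s=w$ and $\mathrm{FDP}=1-N/R$. For large $w$, the integer $R$ is confined to $O(w)$ values with probability at least $1/2$, so both statistics have atoms of mass at least $c/w$, however small $\mu$ is. The dependence on $\kappa$ is also sharp.

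PROPOSITION 1. *Given $\mu_0>0$ and $K\ge1$, there is $c>0$ with the following property. Assume Condition 1, $\mu\ge\mu_0$, $\kappa\le c$, $\kappa w\ge1/c$ and $h(y)-h(x)\ge-K\kappa(y-x)$ for $a\le x\le y\le b$. Then both distances in Theorem 1 are at least $c/(\kappa w)$.*

Tests with a monotone likelihood ratio have concave $G_i$. For them, one number decides whether a normal approximation is possible. Let $D=\max_{x\ge0}h(x)$, and read $D/\sqrt r$ as $0$ if $r=0$.

THEOREM 2. *Consider a sequence of configurations $(\alpha,H,(G_i))$, indexed by $n$, with all $G_i$ concave, $\alpha\le\alpha_0<1$ and $\mu\ge\mu_0>0$. If $D>0$, both distances in Theorem 1 are at most $C(\alpha_0,\mu_0)\sqrt r/D$. Moreover, under $\mathbb P_H$ the following are equivalent:*

(a) $D/\sqrt r\to\infty$;

(b) $(\mathrm{FDP}-c_n)/d_n\Rightarrow\mathcal N$ *for some constants $c_n$ and $d_n>0$*;

(c) $(R-m(R))/s\Rightarrow\mathcal N$.

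We now turn to the setting of [18], where $G_i=G$ is fixed. Fix $\pi_1=1-\pi_0\in(0,1)$ and put
$$F(t)=\pi_0t+\pi_1G(t),\qquad \nu_0=\sup\{t\in[0,1]:F(t)\ge t/\alpha\},\qquad \nu_{\rm BH}=\alpha R/n.$$
Let $f=F'$, $F_n(t)=S(Mt)/n$ and $\Lambda_n(t)=V(Mt)/n$. The dependence in $H$ enters only through $\delta_n=N/n-\pi_1$. Write $e_n=n^{-1/2}+|\delta_n|$ and $\Delta_n=\nu_{\rm BH}-\nu_0$.

THEOREM 3. *Fix $\alpha$. Assume that $\delta_n\to0$ in probability, $\nu_0>0$, $G$ is continuously differentiable near $\nu_0$, and $k:=\alpha^{-1}-f(\nu_0)>0$.*

(i) *Let $\sigma_0^2=\alpha^2\pi_0(1-\nu_0)/\nu_0$ and let $\mathcal N$ be independent of $H$. Then*
$$\sup_y\big|\mathbb P(\mathrm{FDP}\le y)-\mathbb P(\alpha\pi_0-\alpha\delta_n+\sigma_0n^{-1/2}\mathcal N\le y)\big|=O(n^{-1/2}+\mathbb E|\delta_n|).\tag{3}$$
*Hence $\sqrt n(\mathrm{FDP}-\alpha\pi_0)$ has a normal limit if and only if $\sqrt n\,\delta_n$ has a normal limit, possibly degenerate.*

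(ii) *The ratio $|\Delta_n|/e_n$ is bounded away from $0$ and $\infty$ in probability, and*
$$\mathrm{FDP}-\alpha\pi_0=\frac\alpha{\nu_0}[\Lambda_n(\nu_0)-\pi_0\nu_0]+\frac\alpha{\nu_0}\Big(\frac{\pi_0|\Delta_n|}n\Big)^{1/2}\xi_n,\tag{4}$$
*where $\xi_n\Rightarrow\mathcal N$ and $\xi_n$ is asymptotically independent of $\Delta_n/e_n$.*

(iii) *If also $G'$ is Lipschitz near $\nu_0$ and $\delta_n=o_{\mathbb P}(n^{-1/3})$, then*
$$k\Delta_n=F_n(\nu_0)-\nu_0/\alpha+(f(\nu_0)|\Delta_n|/n)^{1/2}\xi_n',\tag{5}$$
*where $\xi_n'$ has the same two properties as $\xi_n$.*

Under the assumptions of [18], the bound in (3) is $O(n^{-1/2})$, and the remainders in (4) and (5) have exact order $n^{-3/4}$. This confirms the conjecture made there, with no logarithmic factor. In general the remainder in (4) is $O_{\mathbb P}(n^{-3/4})$ if and only if $\delta_n=O_{\mathbb P}(n^{-1/2})$. The form of these remainders parallels Kiefer's [13] for sample quantiles.

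To describe the critical window, assume that for some $g_1,q>0$,
$$G(t)=g_0t-g_1t^{1+q}+o(t^{1+q})\ \text{ as }t\downarrow0,\qquad G(t)<g_0t\ \text{ on }(0,1].\tag{6}$$
Put $\alpha_*=1/(\pi_0+\pi_1g_0)$, $\mu_*=\alpha_*\pi_0$ and $\varepsilon_n=\alpha[1+(g_0-1)N/n]-1$.

THEOREM 4. *Assume (6), $\delta_n\to0$ in probability and $\alpha=\alpha_n\to\alpha_*$. Let $\ell=\ell_n\to\infty$ be constants such that*
$$A_n:=\sqrt\ell\,\varepsilon_n\Rightarrow A,\qquad B_n:=\pi_1g_1\alpha_*^{1+q}\ell^{q+1/2}n^{-q}\to B<\infty,$$
*where $B>0$, or $A<0$ almost surely. Let $W$ be a standard Brownian motion, with $W$, $A$ and $\mathcal N$ independent, and let*
$$\tau=\sup\{u>0:W(u)+Au-Bu^{1+q}\ge0\}.$$
*Then $0<\tau<\infty$ almost surely, and*
$$\big(R/\ell,\ \sqrt\ell\,(\mathrm{FDP}-\mu)\big)\Rightarrow\big(\tau,\ \mu_*(B\tau^q-A)+\{\mu_*(1-\mu_*)/\tau\}^{1/2}\mathcal N\big).$$

Take $q=1$, $\alpha=\alpha_*$ and $\delta_n=o_{\mathbb P}(n^{-1/3})$, and let $c_0=\pi_1g_1\sqrt{\alpha_*}$. The choice $\ell=(n/c_0)^{2/3}/\alpha_*$ gives
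$$n^{1/3}\nu_{\rm BH}\Rightarrow c_0^{-2/3}\sup\{u>0:W(u)\ge u^2\}.\tag{7}$$
Theorem 2(iii) of [18] instead states the limit $[\max(\mathcal N/c_0,0)]^{2/3}$, with the same $c_0$. That law has mass $1/2$ at zero, whereas the limit in (7) is positive, so the statement is incorrect. Its proof identifies $\{\nu_{\rm BH}<t\}$ with $\{F_n(t)<t/\alpha\}$. The first event is only contained in the second, and at the critical level the difference is not negligible.

**3. Examples.**

3.1. *Gaussian tests.* One-sided tests of positive normal means have concave $G_i$ with unbounded densities, which [18] excludes. Theorem 2 applies to arbitrary positive means and arbitrarily sparse signals. For instance, if $m(r/2)\ge(1+\eta)r/2$ for a fixed $\eta>0$, then $D\ge\eta r/2$ and both errors are $O(r^{-1/2})$. With a fixed common mean and $\delta_n\to0$, Theorem 3 applies at every level $\alpha$.

3.2. *Approach to criticality.* Let $G$ be concave with $G'(t)=g_0-2g_1t+o(t)$ and $g_1>0$, as in the simulations of [18]. Condition on a sequence with $\delta_n\to0$ and $\varepsilon_n\to0$. For $x=o(n)$ we have $h'(x)=\varepsilon_n-(2\pi_1g_1\alpha_*^2+o(1))x/n$. There are three regimes.

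- If $n\varepsilon_n^3\to\infty$, then $r\asymp n\varepsilon_n$, $D\asymp n\varepsilon_n^2$, and one can take $\kappa\asymp\varepsilon_n$. By Theorem 1 and Proposition 1, both errors have exact order $(n\varepsilon_n^3)^{-1/2}$.
- If $n\varepsilon_n^3$ converges, Theorem 4 applies with $\ell=n^{2/3}$. By Theorem 2, no normalization makes FDP asymptotically normal.
- If $n\varepsilon_n^3\to-\infty$, take $\ell=\varepsilon_n^{-2}$, so that $A=-1$ and $B=0$. By time inversion of $W$, we get $\varepsilon_n^2R\Rightarrow\mathcal N^2$.

3.3. *The critical Ising model.* Let the variables $2H_i-1$ be the spins of the critical Ising model on a square of $n$ sites with free boundary conditions, and take $\pi_1=1/2$. The dependence condition of [18] fails here. Camia, Garban and Newman [3, 4] show that $n^{-15/16}\sum_i(2H_i-1)$ converges in law to a non-Gaussian variable $\mathfrak m$ that has a density. For $G$ and $\alpha$ as in Theorem 3, it follows that
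$$n^{1/16}(\mathrm{FDP}-\alpha/2)\Rightarrow-\alpha\mathfrak m/2,$$
and the remainder in (4) has exact order $n^{-17/32}$. This agrees with the loss of accuracy near the critical temperature seen in Table 1 of [18].

**4. Proofs.** We condition on $H$ and drop it from the notation. Constants $C$ are absolute up to the end of Section 4.1; afterwards they may depend on the fixed parameters of the result being proved.

A *counting process* is a sum $Z(x)=\sum_i\mathbf 1_{Y_i\le x}$ over finitely many independent nonnegative $Y_i$. Write $\tilde Z=Z-\mathbb EZ$ and, for $J=[u,v]$,
$$Z(J)=Z(v)-Z(u),\qquad \omega(Z,J)=\sup_{x,y\in J}|\tilde Z(x)-\tilde Z(y)|.$$
We often use the inequality $|\operatorname{Var}Z(x)-\operatorname{Var}Z(y)|\le|\mathbb EZ(x)-\mathbb EZ(y)|$. We also use the Berry–Esseen bound $C/\sigma$ for a sum of independent Bernoulli variables with variance $\sigma^2$.

LEMMA 1. *Let $Z$ be a counting process and $p\ge2$.*

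(i) $\|\omega(Z,J)\|_p\le C_p(1+\mathbb EZ(J))^{1/2}$ *and* $\|\tilde Z(x)\|_p\le C_p(1+\operatorname{Var}Z(x))^{1/2}$.

(ii) *Let $I$ be a closed interval containing $x_0$. Suppose that $\operatorname{Var}Z(x_0)\le v$ and $|\mathbb EZ(x)-\mathbb EZ(x_0)|\le v+2|x-x_0|$ on $I$. Then for $\theta,\gamma>0$,*
$$\mathbb P\big(|\tilde Z(x)|\ge\theta\vee\gamma|x-x_0|\text{ for some }x\in I\big)\le C_p\Big(\frac{1+v+\theta/\gamma}{\theta^2}\Big)^{p/2}.$$

PROOF. After symmetrization, and given the $Y_i$, the increments over $J$ are partial sums of a simple random walk with $Z(J)$ steps. The inequalities of Doob and Khintchine give $\|\omega(Z,J)\|_p\le C_p\|Z(J)\|_p^{1/2}$. Rosenthal's inequality completes (i).

For (ii), let $j\ge0$ be the least integer with $|x-x_0|\le2^j\theta/\gamma$. On the set of such $x$ the threshold is at least $2^{j-1}\theta$. By (i), the supremum of $|\tilde Z|$ there has $L^p$ norm at most $C_p2^{j/2}(1+v+\theta/\gamma)^{1/2}$. Apply Markov's inequality and sum over $j$. □

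LEMMA 2. *Let $x\in J=[u,v]$ and $\sigma^2=\operatorname{Var}Z(x)\ge4\mathbb EZ(J)$. Let $\mathcal G$ be generated by the variables $Y_i\mathbf 1_{u<Y_i\le v}$. For every constant $t$ and every $\mathcal G$-measurable $K\ge0$,*
$$\mathbb P(|Z(x)-t|\le K\mid\mathcal G)\le C(K+\omega(Z,J)+1)/\sigma.$$

PROOF. The bound is trivial unless $\sigma\ge1$ and $\omega(Z,J)\le\sigma^2$. In that case $Z(J)\le5\sigma^2/4$. Put $p_i=\mathbb P(Y_i\le u)$ and $p_i'=\mathbb P(Y_i>v)$. Given $\mathcal G$, the indicators $\mathbf 1_{Y_i\le x}$ with $Y_i\notin(u,v]$ are independent, with variances at least $p_ip_i'$. Moreover,
$$p_ip_i'\ge\operatorname{Var}\mathbf 1_{Y_i\le x}-\mathbb P(u<Y_i\le v).$$
So the conditional variance of $Z(x)$ is at least $\sigma^2-\mathbb EZ(J)-Z(J)/4\ge7\sigma^2/16$. The Berry–Esseen bound gives the claim. □

The next lemma controls oscillations at a random crossing point without a logarithmic loss.

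LEMMA 3. *Let $I$ be a compact interval with $\mathbb EZ(J)\le|J|$ for all intervals $J\subset I$. Let $\kappa\in(0,1]$, and let $\beta$ be continuous on $I$, have a zero, and satisfy $\beta(y)-\beta(x)\le-\kappa(y-x)/2$ for $x\le y$. For $\lambda\ge1$ and $L=\lambda/\kappa^2$, the probability that $\tilde Z+\beta$ has a zero $\zeta\in I$ with*
$$\omega(Z,I\cap[\zeta-L,\zeta+L])\ge\kappa L/8$$
*is at most $C\lambda^{-4}$.*

PROOF. We may assume $\lambda\ge5$. Let $x_0$ be the zero of $\beta$, and put
$$\sigma^2=\operatorname{Var}Z(x_0),\qquad\sigma_*=\sigma\vee\lambda\sqrt L,\qquad\theta=\sigma_*\sqrt\lambda.$$
On $I_0=\{x\in I:|\beta(x)|\le\theta\}$ we have $|x-x_0|\le2\theta/\kappa=2\sigma_*\sqrt L\le2\sigma_*^2/\lambda$. By Lemma 1(ii) with $\gamma=\kappa/2$ and $p=10$, a zero outside $I_0$ has probability at most $C\lambda^{-5}$.

Divide $I_0$ into at most $5\sigma_*/\sqrt L$ consecutive intervals $I_j$ of length at most $L$. Let $J_j$ be the $L$-neighborhood of $I_j$ in $I$, and put $\omega_j=\omega(Z,J_j)$ and $E_j=\{\omega_j\ge\kappa L/8\}$. Since $\kappa L=\sqrt{\lambda L}$, Lemma 1(i) gives
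$$\mathbb P(E_j)\le C\lambda^{-5},\qquad\mathbb E(\omega_j\mathbf 1_{E_j})\le C\sqrt L\,\lambda^{-5}.$$
If $\sigma\le\lambda\sqrt L$, there are at most $5\lambda$ intervals and a union bound suffices.

Otherwise $\sigma_*=\sigma$. Choose $x_j\in I_j$. Then $\operatorname{Var}Z(x_j)\ge3\sigma^2/5\ge12L\ge4\mathbb EZ(J_j)$. A zero in $I_j$ forces $|\tilde Z(x_j)+\beta(x_j)|\le\omega_j+b_j$, where $b_j$ is the decrease of $\beta$ over $I_j$. By Lemma 2, this event and $E_j$ occur together with probability at most $C\lambda^{-5}(\sqrt L+b_j)/\sigma$. Summing over $j$ and using $\sum_jb_j\le2\sigma\sqrt\lambda$ proves the lemma. □

Under Condition 1, $h$ is continuous and strictly decreasing on $[a,b]$, and $\mathbb ES(J)\le|J|$ for every interval $J$ starting in $[a,b]$. For $0<\theta\le\kappa r$, let
$$I(\theta)=\{x\in[a,b]:|h(x)|\le\theta\}\subset[r-\theta/\kappa,\,r+\theta/\kappa].$$

LEMMA 4. *Under Condition 1, $\mathbb P(R\notin I(\theta))\le C(1+s^2+\theta/\kappa)/\theta^2$.*

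PROOF. Let $x$ be the left endpoint of $I(\theta)$. If $R<x$, then $\tilde S(x)<-\theta\le-\kappa|x-r|$. If $R$ lies to the right of $I(\theta)$, then $\tilde S(R)=-h(R)\ge\theta\vee\kappa(R-r)$. Apply Lemma 1(ii) on $[x,\infty)$ with $x_0=r$. □

4.1. *Proof of Theorem* 1. Put $L_j=2^j/\kappa^2$ for $j\ge0$.

*The bound* (1). We may assume $\kappa s\ge1$. Let $I=I(\kappa s^2/16)$, which is defined because $s^2\le r$. Lemma 4 gives $\mathbb P(R\notin I)\le C(\kappa s)^{-2}$.

For $|z|\le\kappa s/16$, let $x\in I$ solve $h(x)=-zs$. On $\{R\in I\}$, the events $\{R-m(R)\ge zs\}$ and $\{R\ge x\}$ coincide. Since $|\operatorname{Var}S(x)-s^2|\le|z|s/\kappa\le s^2/16$, the Berry–Esseen bound gives
$$\mathbb P(S(x)\ge x)=\mathbb P(\tilde S(x)\ge zs)=1-\Phi(z)+O(1/(\kappa s)).$$
The event $\{S(x)\ge x\}$ implies $R\ge x$. It remains to bound the probability that $S(x)<x\le R$ and $R\in I$. On that event,
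$$\tilde S(R)-\tilde S(x)\ge\kappa(R-x)+(x-S(x)).$$
Let $J_j=I\cap[x,x+L_j]$ and $\omega_j=\omega(S,J_j)$, and take the least $j$ with $R\in J_j$. Then $|S(x)-x|\le\omega_j$, and $\omega_j\ge\kappa L_j/2$ if $j\ge1$. Lemma 2 applies because $|I|\le s^2/8$. Together with Lemma 1(i) for $p=3$, it bounds the probability by
$$\frac Cs\Big\{\mathbb E(\omega_0+1)+\sum_{j\ge1}\mathbb E\big[(\omega_j+1)\mathbf 1_{\omega_j\ge\kappa L_j/2}\big]\Big\}\le\frac C{\kappa s}\sum_{j\ge0}2^{-j/2}.$$
Larger $|z|$ are handled by monotonicity, since $1-\Phi(\kappa s/16)\le C/(\kappa s)$.

*The bound* (2). Put
$$\bar r=r(1-r/M),\qquad\epsilon=\frac1{\kappa\sqrt{\bar r}}=\frac{\sqrt\mu}{\kappa w},\qquad\theta=\frac{\kappa\bar r}{16},\qquad I=I(\theta).$$
We must prove the bound $C(\epsilon+1/w)$, so we may assume $\epsilon\le1\le w$. Note that $s^2\le r(1-r/n)\le\bar r$ and $M-r\ge\bar r$. Thus $I\subset(0,M)$. For $x\in I$ we have $\mathbb EV(x)=\mu x$, and $w_x^2=\operatorname{Var}V(x)$ satisfies
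$$|w_x^2-w^2|\le\mu|x-r|\le w^2/16,\qquad 4\mathbb EV(I)\le w_x^2.$$
Let $E_0=\{\sup_I|\tilde T|<\theta/2\}$. Lemmas 1 and 4 give
$$\big\|\sup\nolimits_I|\tilde T|\big\|_2\le C\sqrt{\bar r},\qquad\mathbb P(E_0^c)+\mathbb P(R\notin I)\le C\epsilon^2.\tag{8}$$

As before, it suffices to treat $|z|\le1/(64\epsilon)$. Put $\delta=zw/r$ and $y=\mu+\delta$. Then $|\delta|\le\sqrt\mu\,\kappa/64$, and $|\delta|x\le\theta/2$ on $I$. Split $S(x)-x=U_0(x)+U_1(x)$ on $I$, where
$$U_0(x)=V(x)-yx=\tilde V(x)-\delta x,\qquad U_1(x)=T(x)-(1-y)x=\tilde T(x)+\beta(x),$$
and $\beta(x)=h(x)+\delta x$. This $\beta$ satisfies the hypotheses of Lemma 3.

On $E_0$, the function $U_1$ is positive at the left endpoint of $I$ and negative at the right endpoint. It is right continuous and has no downward jumps. Hence
$$\zeta=\max\{x\in I:U_1(x)\ge0\}$$
is a zero of $U_1$. Put $\zeta=r$ off $E_0$. The point $\zeta$ is a function of the nonnull $p$-values, so it is independent of $V$.

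We compare $\{\mathrm{FDP}>y\}$ with $\{U_0(\zeta)>0\}$ on $E_0\cap\{R\in I\}$. There $\mathrm{FDP}>y$ means that $U_0(R)=-U_1(R)>0$. If $U_0(\zeta)>0$, then $S(\zeta)>\zeta$. Hence $R>\zeta$, so $U_1(R)<0$ and $\mathrm{FDP}>y$.

The two events can therefore differ only when $U_0(R)>0\ge U_0(\zeta)$. In that case,
$$|U_0(\zeta)|\le U_0(R)-U_0(\zeta).\tag{9}$$
If $R>\zeta$, then $S(\zeta)\le\zeta$ gives $\tilde S(R)-\tilde S(\zeta)\ge\kappa(R-\zeta)$. If $R<\zeta$, then $U_1(R)<U_1(\zeta)$ gives $\tilde T(\zeta)-\tilde T(R)\ge\kappa(\zeta-R)/2$.

Let $J_j=I\cap[\zeta-L_j,\zeta+L_j]$ and take the least $j$ with $R\in J_j$. By (9),
$$|U_0(\zeta)|\le K_j:=\omega(V,J_j)+|\delta|L_j.$$
If $j\ge1$, the two cases above show that the event
$$E_j=E_0\cap\{\omega(T,J_j)\vee\omega(V,J_j)\ge\kappa L_j/8\}$$
also occurs. Lemma 3 for $T$ and Lemma 1(i) for $V$ give $\mathbb P(E_j)\le C2^{-4j}$. Lemma 1(i) also gives $\|K_j+1\|_2\le C2^j(1+\sqrt\mu/\kappa)$.

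Now condition on the nonnull $p$-values and apply Lemma 2 to $V$ on $J_j$. By the Cauchy–Schwarz inequality, the discrepancy has probability at most
$$\frac Cw\sum_{j\ge0}\mathbb E[(K_j+1)\mathbf 1_{E_j}]\le\frac Cw\Big(1+\frac{\sqrt\mu}\kappa\Big)\sum_{j\ge0}2^{-j}.\tag{10}$$

Finally, given $\zeta$, the count $V(\zeta)$ is binomial. Therefore
$$\mathbb P(U_0(\zeta)>0\mid\zeta)=1-\Phi(z\psi)+O(1/w),\qquad\psi=\frac{\zeta w}{rw_\zeta}\in[1/2,2].\tag{11}$$
We have $|\psi-1|\le C|\zeta-r|/\bar r$ and $|\Phi(z\psi)-\Phi(z)|\le C|\psi-1|/(1+|z|)$. Also,
$$\kappa|\zeta-r|\le|h(\zeta)|\le\sup\nolimits_I|\tilde T|+2|z|w.$$
By (8), $\mathbb E|\Phi(z\psi)-\Phi(z)|\le C\epsilon$. Combining this with (8), (10) and (11) proves (2). □

4.2. *Proof of Proposition* 1. Use the notation from the proof of (2), with $z=0$. Since $\mu_0\bar r\le w^2\le s^2\le\bar r$, the quantities $\epsilon$, $1/(\kappa s)$ and $1/(\kappa w)$ are comparable. Let $L=\lambda/\kappa^2$. Fix $\lambda\ge1$ so large that the probability in Lemma 3 and $\mathbb P(\omega(T,I\cap[r,r+L])\ge\kappa L/8)$ are both at most $1/4$. Throughout, $c$ is taken sufficiently small.

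Let $x\in I$ satisfy $|h(x)|\le\theta/2$, and let $|t|\le2s$. Since $K\kappa L\le\theta/2$, we have $x+L\in I$. We claim that
$$\mathbb P\big(t-1/\kappa\le\tilde V(x)<t,\ \ \tilde V(x+L)-\tilde V(x)\ge(K+2)\kappa L\big)\ge\frac{c_1}{\kappa w},\tag{12}$$
with $c_1=c_1(\mu_0,K)>0$.

By the Berry–Esseen bound, the first requirement has probability of order at least $1/(\kappa w)$. Given such a value of $V(x)$, the increment $V(x+L)-V(x)$ is binomial. Its mean is $\mu L-\tilde V(x)L/(M-x)\ge\mu L-\kappa L$, and its variance is at least $\mu_0L/2$. The second requirement thus asks for a bounded number of standard deviations. As $L$ is large, its conditional probability is bounded below. This proves (12).

Suppose that the event in (12) occurs with $t=-\tilde T(x)-h(x)$, and that $\omega(T,[x,x+L])<\kappa L/8$. Then $S(x)<x$ but $S(x+L)>x+L$, so $R>x$. We use this twice, conditionally on the nonnull $p$-values.

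First take $x=r$. The requirements $|\tilde T(r)|\le2s$ and $\omega(T,[r,r+L])<\kappa L/8$ hold together with probability at least $1/2$. Hence
$$\mathbb P(R\ge r)\ge\mathbb P(S(r)\ge r)+\frac{c_1}{2\kappa w}\ge\frac12-\frac Cw+\frac{c_1}{2\kappa w}.$$
Next take $x=\zeta$ on $E_0$, so that $t=0$. If $R>\zeta$ and $R\in I$, then $\mathrm{FDP}>\mu$. The event just constructed is disjoint from $\{U_0(\zeta)>0\}$, so (8) and (11) give
$$\mathbb P(\mathrm{FDP}>\mu)\ge\frac12-\frac Cw-C\epsilon^2+\frac{c_1}{2\kappa w}.$$
For small $c$, both right sides exceed $1/2+c/(\kappa w)$. □

4.3. *Proof of Theorem* 2. The function $h$ is concave and $h(0)\ge0$. If $D>0$, let $a$ be the point to the right of a maximizer at which $h(a)=D/2$. Condition 1 then holds with $b=2r$ and $\kappa=D/(2r)$. Since $s^2\ge w^2\ge\mu_0(1-\alpha_0)r$, Theorem 1 gives the stated bound. Thus (a) implies (b) and (c). Also (c) implies (a), because $R-m(R)\ge-D$.

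Now assume (b), and suppose that $D\le K\sqrt r$ along a subsequence. Let $\rho$ be the positive root of $h(\rho)=-\sqrt\rho$. Then $\rho\ge r\vee1$ and $\rho\le n+\sqrt\rho$. Concavity gives
$$\begin{gathered}h\ge-\sqrt\rho\ \text{ on }[0,\rho],\qquad h(x)\le-x/\sqrt\rho\ \text{ for }x\ge\rho,\\ h(x)\le(K+1)\sqrt\rho-x/\sqrt\rho\ \text{ for }x\ge0.\end{gathered}\tag{13}$$
If $\rho$ is bounded along a further subsequence, then Lemma 1(ii), with $x_0=0$ and $\gamma=\rho^{-1/2}$, shows that $R$ is tight. FDP then has an atom of mass bounded below, contrary to (b). So we may assume $\rho\to\infty$. Put $\Theta=\sqrt\rho\,(\mathrm{FDP}-\mu)$.

*An upper bound for the tail of $\Theta$.* Since $\operatorname{Var}S(\rho)\asymp\rho$, the probability $\mathbb P(R\ge\rho)\ge\mathbb P(\tilde S(\rho)\ge\sqrt\rho)$ is bounded below. On $\{R\ge\rho\}$ we have $\Theta=\sqrt\rho\,\tilde V(R)/R$. Lemma 1(ii), with $x_0=0$, $\theta=t\sqrt\rho$ and $\gamma=t/\sqrt\rho$, gives $\mathbb P(R\ge\rho,|\Theta|\ge t)\le C/t^2$. So $\Theta$ lies in a fixed bounded interval with probability bounded below. The normal laws that approximate $\Theta$ under (b) must then have bounded means and variances. Consequently, for some $c>0$ and all large $z$,
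$$\limsup_n\mathbb P(\Theta\le-z)\le e^{-cz^2}.\tag{14}$$

*A lower bound for the tail of $\Theta$.* Fix $t\ge4(K+1)$ and $\eta\in(0,1/6)$, and put $u=\eta\rho$. For nonnull $i$, concavity gives $q_i:=\mathbb P(2u<Y_i\le3u)\le\mathbb P(Y_i\le u)$. By (13), $\sum_iq_i\ge(1-\alpha_0)u/2$ for large $n$. Define a new product law $\mathbb Q$ by the following transfers, rescaling the original law within each interval.

- For each nonnull variable, move the fraction $t\sqrt\rho/\sum_iq_i$ of the mass of $(2u,3u]$ to $[0,u]$.
- For each null variable, move the fraction $2t\sqrt\rho/(\mu u)$ of the mass of $(u,2u]$ to $(n,M]$.

Both fractions tend to zero. Bounding the relative entropy of each coordinate by its $\chi^2$ divergence gives
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le\frac{2t^2\rho}{\sum_iq_i}+\frac{4t^2\rho}{\mu u}\Big(1+\frac u{M-n}\Big)\le\frac{Ct^2}\eta.$$
By (13),
$$\begin{aligned}\mathbb E_{\mathbb Q}S(u)-u&\ge(t-1)\sqrt\rho,\\ \mathbb E_{\mathbb Q}S(x)-x&\le(K+1-t)\sqrt\rho-x/\sqrt\rho&&(2u\le x\le n),\\ \mathbb E_{\mathbb Q}T(x)-(1-\mu)x&\ge(t-1)\sqrt\rho&&(u\le x\le2u).\end{aligned}$$
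Also $\mathbb E_{\mathbb Q}S(x)\le x+\rho$ for all $x$ when $n$ is large. By Lemma 1(ii), with $\mathbb Q$-probability at least $1-C/t$, both $S$ and $T$ stay within $(t\sqrt\rho/4)\vee(x/\sqrt\rho)$ of their $\mathbb Q$-means for all $x$. Fix $t$ so that this probability is at least $1/2$.

On this event, $u\le R\le2u$ and $T(R)-(1-\mu)R\ge t\sqrt\rho/2$. Therefore $\Theta\le-t/(4\eta)$. The entropy inequality $\mathbb Q(E)\log(1/\mathbb P(E))\le\mathrm{KL}(\mathbb Q\|\mathbb P)+\log2$ now yields
$$\liminf_n\mathbb P\big(\Theta\le-t/(4\eta)\big)\ge\tfrac14e^{-Ct^2/\eta}.$$
For small $\eta$ this contradicts (14). □

4.4. *Proof of Theorem* 3. Let $\hat F(t)=F(t)+\delta_n(G(t)-t)$, so that $h(Mt)=n(\hat F(t)-t/\alpha)$ on $[0,1]$.

(i) Put $\phi(t)=F(t)-t/\alpha$. There are $\eta,\gamma>0$ with $\phi'\le-k/2$ on $[\nu_0-\eta,\nu_0+\eta]$ and, by upper semicontinuity, $\phi\le-\gamma$ on $[\nu_0+\eta,1]$. Choose $\eta'<\eta$ so that $|\phi|\le\gamma/4$ on $[\nu_0-\eta',\nu_0+\eta']$. For $|\delta_n|$ below a fixed constant, Condition 1 then holds with $a=M(\nu_0-\eta')$, $b=M(\nu_0+\eta')$ and a fixed $\kappa$.

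Moreover, $r/M=\nu_0+O(|\delta_n|)$, so $w^2/r^2=\sigma_0^2(1+O(|\delta_n|))/n$. By (2), the conditional version of (3) holds with error $O(n^{-1/2}+|\delta_n|)$. For larger $|\delta_n|$ this bound is trivial. Averaging over $H$ gives (3). The equivalence follows from (3) by dividing characteristic functions by that of $\sigma_0\mathcal N$.

(ii) and (iii). The conditional laws depend on $H$ only through $N$. By Skorokhod's representation, it suffices to treat deterministic sequences $\delta_n\to0$. Lemma 4 gives $R-r=O_{\mathbb P}(\sqrt n)$, and hence $\Delta_n=O_{\mathbb P}(e_n)$.

Put $\Psi_n=F_n-\hat F$ and $\Omega_n(t)=\Lambda_n(t)-(1-N/n)t$. Jointly, and locally uniformly in $u\in\mathbb R$,
$$\begin{aligned}\sqrt n\,\Psi_n(\nu_0)&\Rightarrow\xi,\\ \sqrt{n/e_n}\,[\Omega_n(\nu_0+e_nu)-\Omega_n(\nu_0)]&\Rightarrow\sqrt{\pi_0}\,W(u),\\ \sqrt{n/e_n}\,[\Psi_n(\nu_0+e_nu)-\Psi_n(\nu_0)]&\Rightarrow\sqrt{f(\nu_0)}\,W'(u).\end{aligned}\tag{15}$$
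Here $W$ and $W'$ are standard two-sided Brownian motions, and $\xi$ is a nondegenerate normal variable independent of both. Indeed, Lindeberg's theorem applies because $ne_n\to\infty$. The covariances of the first coordinate with the others are $O(\sqrt{e_n})$. Tightness follows from Lemma 1(i) with $p=4$.

The identity $F_n(\nu_{\rm BH})=\nu_{\rm BH}/\alpha$ gives
$$k\Delta_n=F_n(\nu_0)-\nu_0/\alpha+[\Psi_n(\nu_{\rm BH})-\Psi_n(\nu_0)]+\varrho_n,\tag{16}$$
where $\varrho_n=\hat F(\nu_{\rm BH})-\hat F(\nu_0)-f(\nu_0)\Delta_n=o_{\mathbb P}(e_n)$. Pass to a subsequence along which $(n^{-1/2},\delta_n)/e_n\to(c_1,c_2)$, so that $c_1+|c_2|=1$. By (15) and (16), jointly with (15),
$$\Delta_n/e_n\Rightarrow\Delta:=\{c_1\xi+c_2(G(\nu_0)-\nu_0)\}/k.$$
Since $F(\nu_0)>\nu_0$, we have $G(\nu_0)>\nu_0$. Thus $\Delta\ne0$ almost surely, and $\Delta$ is independent of $(W,W')$.

When $R>0$, we have $\mathrm{FDP}=\mu+\alpha\Omega_n(\nu_{\rm BH})/\nu_{\rm BH}$. The remainder in (4) therefore equals
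$$\frac\alpha{\nu_0}[\Omega_n(\nu_{\rm BH})-\Omega_n(\nu_0)]+O_{\mathbb P}(e_n/\sqrt n).$$
Hence $\xi_n\Rightarrow W(\Delta)/|\Delta|^{1/2}$, which is standard normal and independent of $\Delta$. This proves (ii).

Under the assumptions of (iii), $\varrho_n=O_{\mathbb P}(e_n^2)=o_{\mathbb P}(\sqrt{e_n/n})$. So (16) gives $\xi_n'\Rightarrow W'(\Delta)/|\Delta|^{1/2}$ in the same way. □

4.5. *Proof of Theorem* 4. By Skorokhod's representation, we may take $N$ and $A$ deterministic. Since $B_n$ is bounded, $\ell=o(n)$. For $x\le M$,
$$h(x)=\varepsilon_nx+N[G(x/M)-g_0x/M].$$
Hence $h(\ell u)/\sqrt\ell\to Au-Bu^{1+q}$ locally uniformly. Lindeberg's theorem and Lemma 1(i) give
$$\ell^{-1/2}\big(\tilde V(\ell u),\tilde T(\ell u)\big)\Rightarrow(W_0(u),W_1(u))$$
locally uniformly. The limits are independent Brownian motions with variance parameters $\mu_*$ and $1-\mu_*$. With $W=W_0+W_1$, the process $(S(\ell u)-\ell u)/\sqrt\ell$ converges to
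$$\Xi(u)=W(u)+Au-Bu^{1+q}.$$

By (6) and upper semicontinuity, $G(t)-g_0t\le-ct^{1+q}$ on $[0,1]$ for some $c>0$. So there are $u_0,c'>0$ such that, for large $n$, $h(x)\le-c'x/\sqrt\ell$ on $[u_0\ell,n]$. Also $m(x)\le2x$. Lemma 1(ii), with $x_0=0$, $\gamma=c'/\sqrt\ell$ and $\theta=c'u\sqrt\ell$, gives $\mathbb P(R\ge u\ell)\le C/u$ for $u\ge u_0\vee1$. Thus $R/\ell$ is tight.

The law of the iterated logarithm at $0$ and at $\infty$ shows that $0<\tau<\infty$. Moreover, $1/\tau$ is the first time at which the Brownian motion $vW(1/v)$ reaches the smooth curve $Bv^{-q}-A$. By the strong Markov property and the law of the iterated logarithm, it exceeds that curve at times arbitrarily soon afterwards. So $\Xi$ is positive at points arbitrarily close to $\tau$ on the left, and it is negative on $(\tau,\infty)$. Together with tightness, this shows that $R/\ell\Rightarrow\tau$ jointly with the processes above. Consequently,
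$$\sqrt\ell\,(\mathrm{FDP}-\mu)\Rightarrow W_0(\tau)/\tau.$$
Write $W_0=\mu_*W+\{\mu_*(1-\mu_*)\}^{1/2}W^\perp$, where $W^\perp$ is a standard Brownian motion independent of $W$. Substituting $W(\tau)=B\tau^{1+q}-A\tau$ completes the proof. □
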